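\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\calZ{\mathcal{Z}}
\def\e{\varepsilon}
\def\bu{\bar{u}}

\begin{document}

\title[Single point rupture solutions]{Radial single point rupture solutions\\ for a general MEMS model: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of the theorem of Ghergu and Miyamoto on the problem
$$
r^{-(\gamma-1)}\left(r^{\alpha}|u'|^{\beta-1}u'\right)'=\frac{1}{f(u)},\qquad u(r)>0\ \textrm{for}\ r>0,\qquad u(0)=0,
$$
where $\gamma>\alpha>\beta\ge1$ and $f(0)=0$. With $\log\int_0^u f^{1/\beta}$ as the independent variable, the rupture solution and all regular solutions obey one and the same damped oscillator equation. One energy estimate and one linearization then give the existence, uniqueness and asymptotics of the rupture solution, the convergence of regular solutions to it, and the divergence of the intersection number. One of the original hypotheses on $f$ turns out to be unnecessary.
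\end{abstract}

\maketitle

\section{Introduction and Main results}

The subject of this paper is the singular initial value problem
\begin{equation}\label{P}
\begin{cases}
r^{-(\gamma-1)}\left(r^{\alpha}|u'|^{\beta-1}u'\right)'=\frac{1}{f(u)} & \textrm{for}\ 0<r<r_0,\\
u(r)>0 & \textrm{for}\ 0<r<r_0,\\
u(0)=0.
\end{cases}
\end{equation}
Here $\gamma>\alpha>\beta\ge1$, and $f\in C[0,\bu)\cap C^2(0,\bu)$ vanishes at $0$ and is positive on $(0,\bu)$. Two conditions are imposed on $g:=f^{1/\beta}$:
\begin{enumerate}
\item[(G1)] $g'>0$ and $g''>0$ on $(0,\bu)$;
\item[(G2)] the limit $\displaystyle q:=\lim_{u\to0}\frac{g'(u)^2}{g(u)g''(u)}$ exists.
\end{enumerate}
Write $G(u)=\int_0^u g(s)\,ds$. By Lemma~\ref{L:g} below, $q\ge1$ and
\begin{equation}\label{L}
L:=\lim_{u\to0}\frac{g'(u)G(u)}{g(u)^2}=\frac{q}{2q-1}\in\Big(\frac12,1\Big].
\end{equation}
The radial Laplace, $p$-Laplace and $k$-Hessian operators correspond to $\gamma=N$ and to $(\alpha,\beta)=(N-1,1)$, $(N-1,p-1)$ and $(N-k,k)$, respectively.

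Problem \eqref{P} comes from the equation
$$
-\Delta v=\frac{\lambda|x|^{\sigma}}{(1-v)^{m}}
$$
for the deflection $v$ of the membrane in a Micro-Electromechanical System (MEMS); see \cite{EGG10,PB03}. The unknown $u$ is the rescaled gap $1-v$, and $u(0)=0$ means that the membrane touches the ground plate. Such {\it rupture solutions} were constructed for a class of general nonlinearities in \cite{LGG05}. The size of the rupture set is studied in \cite{DWW16}, and expansions at a rupture point for power nonlinearities are derived in \cite{LZ26}. For the parallel theory of unbounded radial solutions of supercritical equations we refer to \cite{dSS21,M16,M18,MN20}.

Along with \eqref{P} we consider, for $0\le a<\bu$, the problem
\begin{equation}\label{Pa}
\begin{cases}
r^{-(\gamma-1)}\left(r^{\alpha}|u'|^{\beta-1}u'\right)'=\frac{1}{f(u)} & \textrm{for}\ 0<r<r_0,\\
u(r)>0 & \textrm{for}\ 0<r<r_0,\\
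u(0)=a.
\end{cases}
\end{equation}
A solution is a function $u\in C[0,r_0)\cap C^1(0,r_0)$ with values in $[0,\bu)$ and with $r^{\alpha}|u'|^{\beta-1}u'\in C^1(0,r_0)$. For $a>0$ there is exactly one maximal solution (Lemma~\ref{L:basic}). It is called {\it regular} and is denoted by $u(r,a)$. The number of zeros of a function $h$ in an interval $I$ is denoted by $\calZ_I[h]$.

We prove the following form of the main theorem of Ghergu and Miyamoto \cite[Theorem~1.1]{GM20}.

\begin{theorem}\label{T}
Let $\gamma>\alpha>\beta\ge1$, assume {\rm(G1)} and {\rm(G2)}, and set
$$
\theta=1+\frac{\gamma-\alpha}{\beta},\qquad A=\theta\{\gamma-L(\gamma-\alpha+\beta)\}^{1/\beta}>0.
$$
There is $R^*\in(0,\infty]$ such that the following hold for every $r_0\in(0,R^*]$.
\begin{enumerate}
\item[(i)] Problem \eqref{P} has exactly one solution $u^*$, and
\begin{equation}\label{asym}
u^*(r)=G^{-1}\left[\frac{r^{\theta}}{A}(1+o(1))\right]\quad\textrm{as}\ r\to0.
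\end{equation}
\item[(ii)] The solution $u^*$ is $C^1$ at the origin if and only if $s^{\theta}/G(s)$ has a finite limit as $s\to0$, and then
\begin{equation}\label{slope}
(u^*)'(0)=\left[\frac1A\lim_{s\to0}\frac{s^{\theta}}{G(s)}\right]^{1/\theta}.
\end{equation}
It is not $C^1$ at the origin if $q=1$, or if $q>1$ and $\frac{\gamma-\alpha}{\beta}<\frac{q}{q-1}$.
\item[(iii)] As $a\to0$, $u(\,\cdot\,,a)\to u^*$ in $C^2_{\rm loc}(0,r_0)\cap C_{\rm loc}[0,r_0)$.
\item[(iv)] Let $\tau=\beta\gamma+\alpha-\beta$ and
$$
q_c=\frac12+\frac{\theta(\beta+1)^2}{4(\sqrt{\tau}-\sqrt{\theta})^2-2\theta(\beta+1)^2},\qquad
L_c=\frac{(\sqrt{\tau}-\sqrt{\theta})^2}{\theta(\beta+1)^2}.
$$
If $q<q_c$, or more generally if $L>L_c$, then for each $\rho\in(0,r_0)$
$$
\calZ_{(0,\rho)}\left[u(\,\cdot\,,a)-u^*(\,\cdot\,)\right]\to\infty\quad\textrm{as}\ a\to0.
$$
In fact this number is at least $c\,|\log G(a)|$ for small $a$, with $c>0$.
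\end{enumerate}
\end{theorem}

\begin{remark}
(i) Since
$$
q=\frac12+\frac{1}{4L-2},\qquad q_c=\frac12+\frac{1}{4L_c-2},
$$
the condition $q<q_c$ says that $\frac12<L_c<L$. Thus it does imply $L>L_c$.

(ii) In \cite{GM20} there is a third hypothesis (G3): if $q=1$, then $g'^2\ge gg''$ near $0$. We do not need it. The range $L_c\le\frac12$ and the logarithmic lower bound in (iv) are also additions to the statement in \cite{GM20}.
\end{remark}

The proof in \cite{GM20}, the only one we know in this generality, has three separate parts. Existence comes from a comparison argument and compactness. Uniqueness comes from an Emden transformation in the variable $-\log r$, a separate treatment of monotone and oscillating orbits, the Poincar\'e--Bendixson theorem and a lemma of \cite{LLD00}. The intersection number comes from a blow-up to a limit equation, whose intersection property is taken as known.

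Our approach is to compare solutions at equal height instead of at equal radius. We use
\begin{equation}\label{var}
t=\log G(u(r)),\qquad x=\frac{r^{\theta}}{G(u)},\qquad y=\frac{r\,g(u)\,u'}{G(u)},
\end{equation}
with $t$ as the independent variable. The nonlinearity then enters only through a {\it given} function of $t$, which tends to $L$ as $t\to-\infty$. Hence all solutions of \eqref{Pa}, with $a=0$ or $a>0$, solve the same planar system, and they can be estimated together. An energy estimate brings all of them close to the point $(A,\theta)$. There the difference of two solutions solves a linear system with nearly constant coefficients. Its decay gives (i)--(iii), and its rotation gives (iv). Only textbook facts about ordinary differential equations are used.

Several ingredients are borrowed. The quotient $r^{\theta}/G(u)$, the limit \eqref{L} and the elementary bounds in Lemma~\ref{L:basic}~(i) are from \cite{GM20}, where energies similar to ours also appear; we include the short proofs. Passing to the inverse function is a classical device in uniqueness proofs \cite{PS83}. Logarithmic derivatives such as $y$ are used in the Lotka--Volterra reductions of radial equations; see for instance \cite{MSV18}. Adding a small cross term to an energy is standard for damped oscillators \cite{H91}. The link between a spiral point and oscillating radial solutions is classical \cite{JL73}.

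Section~2 contains two examples. In Section~3 we derive the planar system and bound its solutions. Parts (i)--(iii) of Theorem~\ref{T} are proved in Section~4, and part (iv) in Section~5.

\section{Examples}

These examples show what is gained over \cite{GM20}. They are not used in the proof.

\subsection{Example 1}
For the Laplacian in dimension $N\ge3$ we have $\theta=2$ and $L_c=\frac14(\sqrt{N-1}-1)^2$. If $3\le N\le6$, then $L_c<\frac12$. Theorem~\ref{T}~(iv) therefore applies to every admissible $f$, although $q<q_c$ is never satisfied. For the standard MEMS nonlinearity $f(u)=u^2$ we have $L=\frac23$, and $L>L_c$ holds exactly for $3\le N\le7$.

\subsection{Example 2}
Let $f=g^{\beta}$, where
$$
g(u)=\exp\left\{-\int_u^1\frac{ds}{\varphi(s)}\right\},\qquad \varphi(s)=s^2\big(2+\sin s^{-1/2}\big).
$$
Then $gg''/g'^2=1-\varphi'$. As $u\to0$, $\varphi'(u)$ tends to $0$ and changes sign infinitely often. So (G1) and (G2) hold for small $\bu$, with $q=1$, while (G3) fails.

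\section{A priori estimates}

From now on we write
$$
\nu=\alpha-\beta>0,\qquad \mu=\gamma^{1/\beta}>1,\qquad\textrm{so that}\quad \gamma=\beta\theta+\nu .
$$
The letters $c$ and $C$ stand for positive constants which may depend on $\alpha,\beta,\gamma$ and $f$, but never on $a$ or on the solution considered.

\begin{lemma}\label{L:g}
We have $q\ge1$, formula \eqref{L} holds, and $\frac{G(u)}{ug(u)}\to1-L$ as $u\to0$.
\end{lemma}

\begin{proof}
Since $g$ is increasing and convex with $g(0)=0$, both $g/g'$ and $G/g$ lie in $(0,u]$. The derivative $(g/g')'=1-gg''/g'^2$ tends to $1-1/q$. This limit cannot be negative, because $g/g'$ is positive and vanishes at $0$. Hence $q\ge1$. By L'Hospital's rule,
$$
\lim_{u\to0}\frac{G}{g^2/g'}=\lim_{u\to0}\frac{1}{2-gg''/g'^2}=\frac{q}{2q-1},\qquad
\lim_{u\to0}\frac{G/g}{u}=\lim_{u\to0}\Big(1-\frac{g'G}{g^2}\Big)=1-L. \qedhere
$$
\end{proof}

\begin{lemma}\label{L:basic}
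Let $0\le a<\bu$.
\begin{enumerate}
\item[(i)] Every solution of \eqref{Pa} satisfies, for $r>0$,
\begin{equation}\label{lower}
g(u)\,u'\ge\frac{r^{\theta-1}}{\mu},\qquad G(u)\ge\frac{r^{\theta}}{\theta\mu}.
\end{equation}
\item[(ii)] Every solution has a unique maximal extension, and this is an increasing bijection from an interval $[0,R)$ onto $[a,\bu)$.
\item[(iii)] If $a>0$, there is exactly one maximal solution.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $P=r^{\alpha}|u'|^{\beta-1}u'$ is increasing, so it has a limit in $[-\infty,\infty)$ at $0$. If this limit were nonzero, then near $0$ the derivative $u'$ would have a fixed sign and $r^{\alpha/\beta}|u'|$ would be bounded away from zero. As $\alpha>\beta$, $u$ would be unbounded. So $P(0+)=0$. Hence $P>0$, $u'>0$ and
\begin{equation}\label{int}
r^{\alpha}u'(r)^{\beta}=\int_0^r\frac{s^{\gamma-1}}{f(u(s))}\,ds\ge\frac{r^{\gamma}}{\gamma f(u(r))}.
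\end{equation}
This is the first inequality in \eqref{lower}. The second follows by integration.

(ii) The pair $(u,P)$ solves
\begin{equation}\label{uP}
u'=(r^{-\alpha}P)^{1/\beta},\qquad P'=\frac{r^{\gamma-1}}{f(u)},
\end{equation}
whose right-hand side is $C^1$ in the region $r>0$, $0<u<\bu$, $P>0$. So the maximal extension is unique, and $u$ and $P$ increase along it. If $\sup u<\bu$, then $r$ would be bounded by \eqref{lower} and $P$ by \eqref{uP}, and the solution could be extended further.

(iii) By \eqref{int}, problem \eqref{Pa} is equivalent to
$$
u(r)=a+\int_0^r s^{\theta-1}\left(\int_0^1\frac{\sigma^{\gamma-1}\,d\sigma}{f(u(\sigma s))}\right)^{1/\beta}ds .
$$
Fix $b\in(a,\bu)$. For $u\in C([0,\delta];[a,b])$ the inner integral stays in a fixed compact subset of $(0,\infty)$. Hence the right-hand side is a contraction of this space for small $\delta$.
\end{proof}

All solutions are henceforth taken to be maximal. By Lemma~\ref{L:basic}, the variables \eqref{var} attach to each solution of \eqref{Pa} a curve $z(t)=(x(t),y(t))$ in the open positive quadrant, defined for $t_a<t<\bar t$, where
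$$
t_a=\log G(a),\qquad \bar t=\lim_{u\to\bu}\log G(u).
$$
For $a=0$ we understand $t_a=-\infty$ and $e^{t_a}=0$. A dot denotes $d/dt$. Put
$$
\ell(t)=\frac{g'(u)G(u)}{g(u)^2}\bigg|_{u=G^{-1}(e^t)} .
$$
This function does not depend on the solution, and $\ell(t)\to L$ as $t\to-\infty$.

\begin{lemma}\label{L:sys}
For every solution of \eqref{Pa}, the curve $z=(x,y)$ satisfies
\begin{equation}\label{S}
\dot x=\theta\,\frac xy-x,\qquad
\beta\dot y=\Big(\frac xy\Big)^{\beta}-\nu-\beta\big(1-\ell(t)\big)\,y .
\end{equation}
Conversely, if $(x,y)$ is a positive solution of \eqref{S}, then
\begin{equation}\label{back}
r=(e^tx(t))^{1/\theta},\qquad u=G^{-1}(e^t)
\end{equation}
parametrize an increasing solution of the differential equation in \eqref{Pa}, whose variables \eqref{var} are $t,x,y$.
\end{lemma}

\begin{proof}
The definition of $y$ says that $\dot r=r/y$. Since $x=r^{\theta}e^{-t}$, this is equivalent to the first equation. With $P=r^{\alpha}u'^{\beta}$ we have
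$$
y^{\beta}=r^{-\nu}P\,\Big(\frac{g(u)}{G(u)}\Big)^{\beta},\qquad
\Big(\frac xy\Big)^{\beta}=\frac{r^{\gamma}}{f(u)P}.
$$
Take the logarithmic derivative of the first identity, using $\frac{d}{dt}=\frac ry\frac{d}{dr}=\frac Gg\frac{d}{du}$. This gives
$$
\beta\dot y=\frac{rP'}{P}-\nu-\beta(1-\ell)\,y .
$$
By the second identity, the second equation in \eqref{S} is therefore equivalent to $P'=r^{\gamma-1}/f(u)$. For the converse, the first equation gives $\dot r=r/y>0$. So \eqref{back} defines $u$ as an increasing $C^2$ function of $r$, to which the same computation applies.
\end{proof}

The next lemma confines the rupture solutions and the regular solutions to a common compact set.

\begin{lemma}\label{L:box}
There are $t_0<\bar t$, $T_0>0$ and a square $K=[c_0,M]^2$ with $c_0>0$ such that, for every $a\ge0$ and every solution of \eqref{Pa},
$$
z(t)\in K\qquad\textrm{for}\quad t_a+T_0<t\le t_0 .
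$$
\end{lemma}

\begin{proof}
In the new variables, \eqref{lower} reads
\begin{equation}\label{xy}
x\le\mu y,\qquad x\le\theta\mu .
\end{equation}
Choose $M>\theta\mu$ with $(\theta\mu/M)^{\beta}<\nu/2$, and then $t_0$ with $\beta M|\ell(t)-L|\le\nu/2$ for $t\le t_0$. Since $L\le1$, it follows from \eqref{S} that
\begin{equation}\label{ydot}
\beta\dot y\le\Big(\frac xy\Big)^{\beta}-\frac{\nu}{2}\qquad\textrm{whenever}\ t\le t_0\ \textrm{and}\ y\le M .
\end{equation}

\noindent\underline{Step 1}: $y\le M$ on $(t_a,t_0]$.
By \eqref{xy} and \eqref{ydot}, $\dot y<0$ wherever $y=M$. So if $y>M$ at some time in $(t_a,t_0]$, then $y>M$ at all earlier times. As $y=r\frac{d}{dr}\log G(u)$, the function $r^{-M}G(u(r))$ is then increasing near $r=0$. Thus $G(u(r))=O(r^M)$ as $r\to0$, which contradicts \eqref{lower} because $M>\theta$.

\smallskip
\noindent\underline{Step 2}: Lower bounds.
Let $T_0=2(\beta M+1)/\nu$ and $t_a+T_0<t\le t_0$. Integrating \eqref{ydot} over $[t-T_0,t]$, and using $0<y\le M$ and $x/y\le\mu$, we get
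$$
1=\frac{\nu T_0}{2}-\beta M\le\int_{t-T_0}^t\Big(\frac xy\Big)^{\beta}ds\le\mu^{\beta-1}\int_{t-T_0}^t\frac xy\,ds .
$$
The first equation in \eqref{S} is $\frac{d}{dt}(e^tx)=\theta e^tx/y$. Hence
$$
x(t)\ge\theta e^{-T_0}\int_{t-T_0}^t\frac xy\,ds\ge\theta e^{-T_0}\mu^{1-\beta},
$$
and $y\ge x/\mu$ is bounded below as well.
\end{proof}

\section{Existence, uniqueness and convergence}

Write \eqref{S} as $\dot z=F(z,\ell(t))$ and let $z_*=(A,\theta)$. The definition of $A$ means that
\begin{equation}\label{A}
(A/\theta)^{\beta}=\gamma-\beta\theta L=\nu+\beta\theta(1-L)>0,
\end{equation}
so $F(z_*,L)=0$. Enlarging $K$ if necessary, we assume that $z_*\in K$.

\begin{lemma}\label{L:energy}
For each $\e>0$ there are $T\ge T_0$ and $t_1\le t_0$ such that, for every $a\ge0$ and every solution of \eqref{Pa},
$$
|z(t)-z_*|\le\e\qquad\textrm{for}\quad t_a+T<t\le t_1 .
$$
\end{lemma}

\begin{proof}
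We work on the interval $(t_a+T_0,t_0]$, where $z\in K$. Put $X=x-A$, $Y=y-\theta$ and
$$
\psi(y)=\nu y^{\beta}+\beta(1-L)y^{\beta+1}.
$$
Then $\psi'>0$, and $\psi(\theta)=A^{\beta}$ by \eqref{A}. So \eqref{S} takes the form of a damped oscillator:
\begin{equation}\label{osc}
\dot x=-\frac xy\,Y,\qquad
\beta y^{\beta}\dot y=(x^{\beta}-A^{\beta})-\big(\psi(y)-\psi(\theta)\big)+\beta(\ell-L)y^{\beta+1}.
\end{equation}
Its energy
$$
H=\int_A^x\frac{s^{\beta}-A^{\beta}}{s}\,ds+\beta\int_{\theta}^y(s-\theta)s^{\beta-1}\,ds
$$
lies between two positive multiples of $X^2+Y^2$ on $K$. When $H$ is differentiated, the terms containing $x^{\beta}-A^{\beta}$ cancel:
$$
\dot H=-\frac Yy\big(\psi(y)-\psi(\theta)\big)+\beta(\ell-L)y^{\beta}Y\le-cY^2+C|\ell-L| .
$$
Also, \eqref{osc} gives $X\dot y\ge cX^2-C|XY|-C|\ell-L|$ and $Y\dot x\ge-CY^2$. By Young's inequality,
$$
\frac{d}{dt}(XY)\ge cX^2-CY^2-C|\ell-L| .
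$$
Hence, for a small fixed $\kappa>0$, the function $E=H-\kappa XY$ also lies between two positive multiples of $X^2+Y^2$ on $K$, and
$$
\dot E\le-cE+C|\ell-L| .
$$
Integrate this from $s$ to $t$, note that $E$ is bounded on $K$, and let $s\downarrow t_a+T_0$. We obtain
$$
|z(t)-z_*|^2\le Ce^{-c(t-t_a)}+C\sup_{\sigma\le t}|\ell(\sigma)-L|
\qquad\textrm{for}\quad t_a+T_0<t\le t_0 .
$$
Since $\ell(t)\to L$ as $t\to-\infty$, the lemma follows.
\end{proof}

By \eqref{A}, the Jacobian of $F(\,\cdot\,,L)$ at $z_*$ is
\begin{equation}\label{J}
J=\begin{pmatrix}0&-A/\theta\\ \theta d/A&-(d+1-L)\end{pmatrix},\qquad
d:=\frac{\gamma}{\theta}-\beta L=\frac{\nu}{\theta}+\beta(1-L)>0 .
\end{equation}
Its determinant $d$ is positive and its trace is negative, so both eigenvalues have negative real part.

\begin{lemma}\label{L:diff}
Let $0\le a<\bu$. Let $z_1,z_2$ correspond to two solutions whose values at $r=0$ lie in $[0,a]$, and put $D=z_1-z_2$. The following hold, with $T$ and $t_1$ independent of $a$ and of the solutions.
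\begin{enumerate}
\item[(i)] For each $\e>0$ there are $T$ and $t_1$ such that
$$
\dot D=B(t)D\quad\textrm{and}\quad\|B(t)-J\|\le\e\qquad\textrm{for}\quad t_a+T<t\le t_1,
$$
where $B$ is a continuous matrix function.
\item[(ii)] There are $T$ and $t_1$ such that
\begin{equation}\label{contr}
|D(t)|\le C\,G(a)^{c}\,e^{-ct}\qquad\textrm{for}\quad t_a+T<t\le t_1 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Both curves solve $\dot z=F(z,\ell(t))$ with the same function $\ell$. So we may take $B(t)=\int_0^1F_z\big(z_2+sD,\ell(t)\big)\,ds$. The bound follows from Lemma~\ref{L:energy}, the limit $\ell\to L$ and the continuity of $F_z$ at $(z_*,L)$.

(ii) The matrix $S=\int_0^{\infty}e^{sJ^{\top}}e^{sJ}\,ds$ is symmetric and positive definite, and $J^{\top}S+SJ=-I$. Part (i) with $\e=1/(4\|S\|)$ gives
$$
\frac{d}{dt}\langle SD,D\rangle=-|D|^2+2\langle SD,(B-J)D\rangle\le-\frac12|D|^2\le-c\langle SD,D\rangle
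$$
on $(t_a+T,t_1]$. On this interval $|D|\le{\rm diam}\,K$. Integrating from $s$ to $t$ and letting $s\downarrow t_a+T$, we get $|D(t)|\le Ce^{-c(t-t_a)}$, which is \eqref{contr}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T} (i)--(iii)]
Let $t_1$ be as in Lemma~\ref{L:diff}~(ii). For $a>0$, let $z_a=(x_a,y_a)$ be the curve of $u(\,\cdot\,,a)$.

(i) For two solutions of \eqref{P}, estimate \eqref{contr} with $a=0$ gives $D\equiv0$ on $(-\infty,t_1]$. By \eqref{back} the solutions agree near $r=0$, and by Lemma~\ref{L:basic}~(ii) they agree everywhere. This proves uniqueness.

The same estimate shows that, as $a\to0$, the family $z_a$ is uniformly Cauchy on compact subsets of $(-\infty,t_1]$. Its limit $z^*=(x^*,y^*)$ takes values in $K$ and solves \eqref{S}. By Lemma~\ref{L:sys} it defines a solution $u^*$ of the differential equation. In \eqref{back}, both $r$ and $u$ tend to $0$ as $t\to-\infty$, so $u^*$ solves \eqref{P}. Let $[0,R^*)$ be its maximal interval. Lemma~\ref{L:energy} with $a=0$ gives
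\begin{equation}\label{lim}
x^*(t)\to A,\qquad y^*(t)\to\theta\qquad\textrm{as}\ t\to-\infty,
\end{equation}
and the first of these limits is \eqref{asym}.

(ii) Put $s=u^*(r)$. By \eqref{var}, \eqref{lim} and Lemma~\ref{L:g}, as $r\to0$,
\begin{equation}\label{C1}
\Big(\frac{u^*(r)}{r}\Big)^{\theta}=\frac{1+o(1)}{A}\,\frac{s^{\theta}}{G(s)},\qquad
\frac{r\,(u^*)'(r)}{u^*(r)}=y^*\frac{G(s)}{s\,g(s)}\to\theta(1-L).
\end{equation}
By the first relation, $u^*$ is differentiable at $0$ exactly when $s^{\theta}/G(s)$ has a finite limit, and then \eqref{slope} holds. In that case the second relation shows that $(u^*)'(r)$ has a finite limit as $r\to0$, so $u^*$ is $C^1$ at the origin.

Since $1-L=\frac{q-1}{2q-1}$, the last condition in (ii) is equivalent to $\theta(1-L)<1$. If it holds, choose $\eta\in(\theta(1-L),1)$. By \eqref{C1}, $r^{-\eta}u^*(r)$ is decreasing near $0$. Hence $u^*(r)/r\to\infty$, and $u^*$ is not $C^1$ at the origin.

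(iii) By \eqref{var}, the point $z_a(t_1)$ determines continuously the radius at which $u(\,\cdot\,,a)$ reaches the height $G^{-1}(e^{t_1})$, and also its slope there. As $z_a(t_1)\to z^*(t_1)$, these initial data for \eqref{uP} converge to those of $u^*$. By continuous dependence, on each compact subset of $(0,R^*)$ the solution $u(\,\cdot\,,a)$ is defined for small $a$, and $(u,P)$ converges uniformly. Then \eqref{uP} gives convergence in $C^2_{\rm loc}(0,R^*)$. Finally, by monotonicity,
$$
\sup_{[0,\delta]}|u(\,\cdot\,,a)-u^*|\le\max\{u(\delta,a),u^*(\delta)\}\to u^*(\delta)\quad\textrm{as}\ a\to0,
$$
and $u^*(\delta)$ is small for small $\delta$. This gives convergence in $C_{\rm loc}[0,R^*)$.
\end{proof}

\section{Proof of Theorem~\ref{T}~(iv)}

\begin{lemma}\label{L:spiral}
The matrix $J$ has no real eigenvalue if and only if $L>L_c$.
\end{lemma}

\begin{proof}
By \eqref{J}, there is no real eigenvalue if and only if $d+1-L<2\sqrt d$, that is,
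$$
1-\sqrt L<\sqrt d<1+\sqrt L .
$$
The left inequality always holds, since $d>1-L\ge(1-\sqrt L)^2$. The right one is $\gamma/\theta-\beta L<(1+\sqrt L)^2$. Multiplying by $\beta+1$ and using $\tau=(\beta+1)\gamma-\beta\theta$, we rewrite it as
$$
\frac{\tau}{\theta}<\big(1+(\beta+1)\sqrt L\,\big)^2 .
$$
As $\tau>\gamma>\theta$, this is equivalent to $L>L_c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T}~(iv)]
Assume $L>L_c$. Since $J$ has no real eigenvector, there is $\omega>0$ such that $|\det(v,Jv)|\ge2\omega$ for all unit vectors $v\in\mathbb{R}^2$. Apply Lemma~\ref{L:diff}~(i) with $\e=\omega$ to $D=z_a-z^*$, and decrease $t_1$ so that $t_1<\log G(u^*(\rho))$.

The function $D$ never vanishes, for otherwise uniqueness for \eqref{S} would give $u(\,\cdot\,,a)=u^*$. Write $D=|D|\,v$ with $v=(\cos\phi,\sin\phi)$ and $\phi$ continuous. On $(t_a+T,t_1]$ we have
$$
|\dot\phi|=|\det(v,Bv)|\ge2\omega-\|B-J\|\ge\omega .
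$$
So $\phi$ is monotone, and $x_a-x^*=|D|\cos\phi$ has at least $\frac{\omega}{\pi}(t_1-T-t_a)-1$ zeros in this interval. If $t$ is such a zero, then by \eqref{back} both $u(\,\cdot\,,a)$ and $u^*$ take the value $G^{-1}(e^t)<u^*(\rho)$ at the same radius. This radius lies in $(0,\rho)$, and different $t$ give different radii. Therefore
$$
\calZ_{(0,\rho)}\left[u(\,\cdot\,,a)-u^*(\,\cdot\,)\right]\ge\frac{\omega}{\pi}\big(t_1-T-\log G(a)\big)-1 .
$$
Since $T$ and $t_1$ do not depend on $a$, and $\log G(a)\to-\infty$ as $a\to0$, the proof is complete.
\end{proof}

\end{document}
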